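\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,tikz}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Circ}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Weak nets of three points in the plane]{Weak nets of three points in the plane with applications to spatial elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Borel probability measure $\mu$ on the plane we prove the following.

There are three points such that every convex Borel set $C$ avoiding them satisfies
$$\mu(C)\leq \tfrac12.$$

There are four points such that every convex Borel set $C$ avoiding them satisfies
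$$\mu(C)\leq \tfrac{10}{21}.$$

The first bound is optimal, already for finite point sets. This solves the three-point case of the problem of Aronov et al.\ on small weak $\eps$-nets, where the constant was known to lie between $\frac5{11}$ and $\frac8{15}$. As an application, every election in the Euclidean plane has a committee of at most three candidates such that no rival is preferred to all of its members by more than half of the voters.
\end{abstract}
\maketitle

\section{Introduction}
A weak $\eps$-net for a finite set $P\subseteq\RR^2$ is a set of points, not necessarily taken from $P$, that meets every convex set containing more than $\eps|P|$ points of $P$. These nets are a basic tool of combinatorial convexity, and their size as $\eps\to0$ has been studied extensively, see \cite{ABFK,BMN,Rubin}. The oldest result about them is the centerpoint theorem \cite{Rado}: one point always suffices for $\eps=\frac23$, and this fails for every smaller $\eps$.

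This paper concerns nets with a fixed number of points. Let $\eps_k$ be the least $\eps$ for which every finite planar set has a weak $\eps$-net of at most $k$ points, so that $\eps_1=\frac23$. The problem of finding $\eps_k$ for small $k$ was raised by Aronov, Aurenhammer, Hurtado, Langerman, Rappaport, Seara and Smorodinsky \cite{AAH}. Their estimates were improved by Mustafa and Ray, who solved the case $k=2$, and later by de Berg and van Wordragen. To our knowledge the best results for $2\le k\le4$ are the following.

\begin{theorem}\label{t_known}
\begin{enumerate}
\item \cite{MR} We have $\eps_2=\frac47$ and $\frac5{11}\leq\eps_3\leq\frac8{15}$.
\item \cite{BW} We have $\eps_4\leq\frac12$.
\end{enumerate}
\end{theorem}

These bounds leave the value of $\eps_3$ open. They also do not decide whether three or four points are needed to meet all convex sets that contain a majority of $P$. We answer both questions.

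\begin{theorem}[see Theorems \ref{t_three}, \ref{t_four}, \ref{t_lower}]\label{t_main}
Let $\mu$ be a Borel probability measure on $\RR^2$.
\begin{enumerate}
\item There is a set of at most three points that meets every convex Borel set $C$ with $\mu(C)>\frac12$.
\item There is a set of at most four points that meets every convex Borel set $C$ with $\mu(C)>\frac{10}{21}$.
\end{enumerate}
Moreover, for every $n$ divisible by $3$ there is a set $P$ of $n$ points such that any three points of the plane are avoided by a convex set containing at least $\frac n2-9$ points of $P$. In particular,
$$\eps_3=\frac12\qquad\text{and}\qquad \eps_4\leq\frac{10}{21}.$$
\end{theorem}

We do not claim that the bound for $\eps_4$ is optimal.

The center used in the proof resembles one in the work of Ber, Borst and Sukochev on commutators of normal operators \cite[Theorem 4.3 and Lemma 4.5]{BBS}. A planar measure usually has no point through which all of its halving lines pass. They therefore use, as a substitute for the median, a point where three halving lines meet, and they obtain their inequality by comparing opposite sectors at this point. Such centers have an earlier history. They appear for finite sets in \cite{FM}, partitions by three concurrent lines go back to \cite{BB}, and the four-point net of \cite{BW} is built on such a partition.

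We also use three concurrent lines and a comparison of opposite sectors, but choose the lines differently. Only one of them is a halving line, namely the one whose deepest point is as shallow as possible. The other two bound the heaviest half-planes through that deepest point. Two of the six sectors are then heavier than their opposites by exactly the amount that an application of Helly's theorem requires.

Theorem \ref{t_main} has consequences for voting. A committee is a \emph{Condorcet winning set} \cite{ELS} if no other candidate is preferred to all of its members by a majority. For arbitrary preferences three members can be necessary \cite{ELS}, while six \cite{CLRVW} and in fact five \cite{SNL} suffice. Elections in the plane are studied in \cite{LVS,AH}. In Theorem \ref{t_election} we show that three members suffice when the voters rank the candidates by Euclidean distance in the plane. Here a majority means more than half of the voters; ties are discussed in Remark \ref{r_ties}. When every point of the plane is a candidate, this is the one-round discrete Voronoi game against a single point. There the first player was known to secure half of the voters with five points \cite{BDMS} and with four points \cite{BW}. Our result lowers this number to three.

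\subsection{Structure and overview}
Section \ref{s_prelim} fixes notation for half-planes and halving lines. Section \ref{s_constants} defines nets for measures and reduces the upper bounds to measures with a positive density. The center and its three lines are constructed in Section \ref{s_technical}. Sections \ref{s_three} and \ref{s_four} contain the nets of three and of four points, and Section \ref{s_elections} contains the application to elections. The Appendix proves that the constant $\frac12$ cannot be lowered.

\section{Preliminaries}\label{s_prelim}
We collect some elementary facts on half-planes and prove one lemma on moving a point to greater depth.

Let $\Circ$ be the set of unit vectors in $\RR^2$, and let $\cone(v,w)$ be the set of non-negative combinations of $v$ and $w$. For $z\in\RR^2$ and $v\in\Circ$ put
$$H(z,v)=\{x\in\RR^2:\ \langle x-z,v\rangle\leq0\}.$$
If $w,w',w''\in\Circ$ and $w\in\cone(w',w'')$, then
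\begin{align}\label{e_between}
H(z,w')\cap H(z,w'')\subseteq H(z,w)\subseteq H(z,w')\cup H(z,w'').
\end{align}
We say that three unit vectors \emph{surround the origin} if $0$ is an interior point of their convex hull. In that case any two of them are linearly independent, and the three cones spanned by pairs of them cover $\RR^2$.

We use Helly's theorem in the following form: a family of compact convex subsets of $\RR^2$ has a common point provided that any three members, not necessarily distinct, have one.

All measures are Borel probability measures on $\RR^2$. We call $\mu$ \emph{regular} if it has a strictly positive density with respect to Lebesgue measure. For regular $\mu$ put
$$F(z,v)=\mu(H(z,v)),\qquad M(z)=\max_{v\in\Circ}F(z,v),\qquad T(z)=\{v\in\Circ:\ F(z,v)=M(z)\}.$$
Thus $1-M(z)$ is the half-plane depth of $z$. Lines are null sets, so $F$ is continuous by dominated convergence, and
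$$F(z,v)+F(z,-v)=1.$$
Hence $M$ is continuous, $\frac12\leq M<1$, and $T(z)$ is compact. Since $H(z,z/|z|)$ contains the disc of radius $|z|$ about the origin, $M(z)\to1$ as $|z|\to\infty$. It follows that $M$ attains its minimum on every non-empty closed set.

For fixed $v$, the number $F(z,v)$ is a strictly increasing function of $\langle z,v\rangle$ with limits $0$ and $1$. So there is a unique $a(v)\in\RR$ with $F(a(v)v,v)=\frac12$. The line
$$L(v)=\{z\in\RR^2:\ \langle z,v\rangle=a(v)\}$$
is the \emph{halving line} with normal $v$. The function $a$ is continuous. Indeed, if $r<a(v)<r'$, then the inequalities $F(rw,w)<\frac12<F(r'w,w)$ hold at $w=v$, and hence for all $w$ near $v$.

\begin{lemma}\label{l_descent}
Let $\mu$ be regular and let $z,e\in\RR^2$. If $\langle v,e\rangle>0$ for all $v\in T(z)$, then $M(z-\delta e)<M(z)$ for all sufficiently small $\delta>0$.
\end{lemma}
\begin{proof}
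On the compact set $\{v\in\Circ:\langle v,e\rangle\leq0\}$ we have $F(z,v)<M(z)$. By continuity, $F(z-\delta e,v)<M(z)$ on this set when $\delta$ is small. If $\langle v,e\rangle>0$, then $F(z-\delta e,v)<F(z,v)\leq M(z)$ for every $\delta>0$. The maximum defining $M(z-\delta e)$ is attained, so it is smaller than $M(z)$.
\end{proof}

\section{Constants $\eps_k$}\label{s_constants}
\begin{definition}
Let $\mu$ be a measure and $0<\eps<1$. A set $N\subseteq\RR^2$ is an \textbf{$\eps$-net} for $\mu$ if it meets every convex Borel set $C$ with $\mu(C)>\eps$. The constant $\eps_k$ is the infimum of all $\eps$ such that the uniform measure on every non-empty finite set has an $\eps$-net of at most $k$ points.
\end{definition}

It is enough to test compact convex sets. Indeed, a convex Borel set $C$ with $\mu(C)>\eps$ contains a compact set $K$ with $\mu(K)>\eps$, and $\conv K$ is a compact convex subset of $C$. The next lemma shows that it is also enough to treat regular measures.

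\begin{lemma}\label{l_approx}
If every regular measure has an $\eps$-net of at most $k$ points, then so does every measure.
\end{lemma}
\begin{proof}
Let $\mu_n$ be the convolution of $\mu$ with the centered Gaussian measure whose covariance is $\frac1n$ times the identity. Then $\mu_n$ is regular and $\mu_n\to\mu$ weakly. Let $N_n=\{z_{n,1},\dots,z_{n,k}\}$ be an $\eps$-net for $\mu_n$. After passing to a subsequence, each of the $k$ sequences $(z_{n,j})_n$ either converges or tends to infinity. Let $N$ be the set of the finite limits.

Suppose that a compact convex set $C$ with $\mu(C)>\eps$ is disjoint from $N$. Choose a bounded open convex set $C'\supseteq C$ whose closure is disjoint from $N$. Then $C'\cap N_n=\emptyset$ for large $n$, so $\mu_n(C')\leq\eps$ for large $n$. This contradicts $\liminf_n\mu_n(C')\geq\mu(C')>\eps$.
\end{proof}

\section{Technical result}\label{s_technical}
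The following theorem provides the first point of the three-point net, together with three lines through it.

\begin{theorem}\label{t_center}
Let $\mu$ be regular and suppose that $M(z)>\frac12$ for all $z\in\RR^2$. Then there are $z_0\in\RR^2$ and $v_0,v_1,v_2\in\Circ$ such that $v_0,-v_1,-v_2$ surround the origin and
\begin{enumerate}[(i)]
\item $F(z_0,v_0)=\frac12$ and $F(z_0,v_1)=F(z_0,v_2)=M(z_0)$;
\item $F(z_0,w)\leq\frac12$ for every unit vector $w\in\cone(-v_1,-v_2)$.
\end{enumerate}
\end{theorem}

The configuration is shown in Figure \ref{f_center}. By (i), each of the sectors
$$W_j=H(z_0,v_j)\setminus H(z_0,v_0),\qquad j=1,2,$$
is heavier than the sector opposite to it by exactly $M(z_0)-\frac12$. By (ii), a half-plane $H(z_0,w)$ of measure greater than $\frac12$ cannot enter the interiors of both $W_1$ and $W_2$.

We outline the proof. On each halving line we minimize $M$, and then we choose the halving line on which this minimum is largest (Lemma \ref{l_minmax}). Minimality along the line gives the vectors in (i) (Lemma \ref{l_two}). Maximality among all halving lines gives (ii).

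\begin{figure}[h]
\begin{tikzpicture}[scale=0.85]
\fill[gray!25] (0,0)--(0:3) arc (0:30:3)--cycle;
\fill[gray!25] (0,0)--(150:3) arc (150:180:3)--cycle;
\draw[thick] (180:3.4)--(0:3.4) node[right]{$L(v_0)$};
\draw (210:3.4)--(30:3.4);
\draw (330:3.4)--(150:3.4);
\draw[->] (0,0)--(90:1.3) node[above]{$v_0$};
\draw[->] (0,0)--(120:1.3) node[above]{$v_1$};
\draw[->] (0,0)--(60:1.3) node[above]{$v_2$};
\node at (15:2.3){$W_1$};
\node at (165:2.3){$W_2$};
\fill (0,0) circle (2pt) node[below=3pt]{$z_0$};
\end{tikzpicture}
\caption{The region below the horizontal line has measure $\frac12$. The region below either slanted line has measure $M(z_0)$.}
\label{f_center}
\end{figure}

\begin{lemma}\label{l_minmax}
Let $\mu$ be regular. There are a halving line $L_0$ and a point $z_0\in L_0$ such that $z_0$ minimizes $M$ on $L_0$, and every halving line contains a point $z$ with $M(z)\leq M(z_0)$.
\end{lemma}
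\begin{proof}
Let $v^\perp$ be the counterclockwise rotation of $v$ by a right angle, and put
$$\varphi(v)=\min_{z\in L(v)}M(z)=\inf_{r\in\RR}M\big(a(v)v+rv^\perp\big).$$
As an infimum of continuous functions, $\varphi$ is upper semicontinuous. It therefore attains its maximum at some $v_*\in\Circ$. Take $L_0=L(v_*)$ and let $z_0$ minimize $M$ on $L_0$.
\end{proof}

\begin{lemma}\label{l_two}
Let $\mu$ be regular, let $z_0$ minimize $M$ on a halving line $L_0$, and suppose that $M(z_0)>\frac12$. Then there are linearly independent $v_1,v_2\in T(z_0)$ and $\lambda_1,\lambda_2>0$ such that $\lambda_1v_1+\lambda_2v_2$ is a unit normal of $L_0$.
\end{lemma}
\begin{proof}
Let $e$ be a unit vector parallel to $L_0$. By minimality, the hypothesis of Lemma \ref{l_descent} fails both for $e$ and for $-e$. So there are $v_1,v_2\in T(z_0)$ with
$$\langle v_1,e\rangle\leq0\leq\langle v_2,e\rangle.$$
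Both inequalities are strict, because $F(z_0,v)=\frac12<M(z_0)$ for the two unit normals $v$ of $L_0$. In particular $v_1\neq v_2$. Also $v_1\neq-v_2$, because $F(z_0,v_1)+F(z_0,v_2)>1$. Hence $v_1$ and $v_2$ are linearly independent. The vector
$$\langle v_2,e\rangle v_1-\langle v_1,e\rangle v_2$$
is then non-zero, is orthogonal to $e$, and has positive coefficients. It remains to normalize it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_center}]
Take $L_0$ and $z_0$ from Lemma \ref{l_minmax}. Take $v_1,v_2$ and $v_0=\lambda_1v_1+\lambda_2v_2$ from Lemma \ref{l_two}. Then $v_0,-v_1,-v_2$ surround the origin and (i) holds.

Let $w\in\cone(-v_1,-v_2)$ be a unit vector. By Lemma \ref{l_minmax} there is $z\in L(w)$ with $M(z)\leq M(z_0)$. For $j=1,2$ we have
$$F(z,v_j)\leq M(z)\leq M(z_0)=F(z_0,v_j),$$
and so $\langle z,v_j\rangle\leq\langle z_0,v_j\rangle$ by strict monotonicity. As $w$ is a non-negative combination of $-v_1$ and $-v_2$, it follows that $\langle z_0,w\rangle\leq\langle z,w\rangle$. Therefore $F(z_0,w)\leq F(z,w)=\frac12$, which is (ii).
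\end{proof}

\section{Nets of three points}\label{s_three}
The main result of this section is Theorem \ref{t_three}. Convex sets that avoid $z_0$ will be sorted by the direction of a half-plane that contains them. The following lemma tells us when a range of directions can be handled by a single point.

\begin{lemma}\label{l_helly}
Let $\mu$ be regular, let $z\in\RR^2$, and let $w',w''\in\Circ$ be linearly independent. Suppose that
\begin{align}\label{e_helly}
\mu\big(H(z,w')\cup H(z,w'')\big)+M(z)\leq3\eps.
\end{align}
Then there is a point that lies in every compact convex set $C$ such that $\mu(C)>\eps$ and $C\subseteq H(z,w)$ for some unit vector $w\in\cone(w',w'')$.
\end{lemma}
\begin{proof}
Let $C_1,C_2,C_3$ be such sets, with corresponding vectors $w_1,w_2,w_3$. These vectors lie on an arc shorter than a half-circle, so we may number them such that $w_2\in\cone(w_1,w_3)$. Put $U=H(z,w')\cup H(z,w'')$. By \eqref{e_between}, all three sets lie in $U$, and $C_1\cap C_3\subseteq H(z,w_2)$. Since also $C_2\subseteq H(z,w_2)$, a point that belongs to two of the sets belongs to $H(z,w_2)$.

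If $C_1\cap C_2\cap C_3=\emptyset$, we therefore have the pointwise inequality
$$\chi_{C_1}+\chi_{C_2}+\chi_{C_3}\leq\chi_U+\chi_{H(z,w_2)}.$$
Integration gives $3\eps<\mu(U)+M(z)$, contrary to \eqref{e_helly}. So any three of the sets intersect, and Helly's theorem applies.
\end{proof}

\begin{theorem}\label{t_three}
Every measure has a $\frac12$-net of at most three points.
\end{theorem}
\begin{proof}
By Lemma \ref{l_approx} we may assume that $\mu$ is regular. A compact convex set that avoids a point $z$ lies in some $H(z,w)$. Hence, if $M(z)=\frac12$ for some $z$, then $\{z\}$ is a $\frac12$-net.

Otherwise take $z_0,v_0,v_1,v_2$ from Theorem \ref{t_center}. For $j=1,2$, property (i) gives
$$\mu\big(H(z_0,v_0)\cup H(z_0,-v_j)\big)+M(z_0)\leq\frac12+\big(1-M(z_0)\big)+M(z_0)=\frac32.$$
So Lemma \ref{l_helly} applies with $\eps=\frac12$ to the pair $v_0,-v_j$. Let $z_j$ be the resulting point.

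Let $C$ be a compact convex set with $\mu(C)>\frac12$ and $z_0\notin C$. Choose $w\in\Circ$ with $C\subseteq H(z_0,w)$. Then $F(z_0,w)>\frac12$, so $w\notin\cone(-v_1,-v_2)$ by property (ii). Since $v_0,-v_1,-v_2$ surround the origin, we have $w\in\cone(v_0,-v_j)$ for $j=1$ or $j=2$, and then $z_j\in C$. Thus $\{z_0,z_1,z_2\}$ is a $\frac12$-net.
\end{proof}

\section{Nets of four points}\label{s_four}
With one more point we can afford three ranges of directions. We again use three concurrent lines, this time through a deepest point of the whole plane.

\begin{theorem}\label{t_four}
Every measure has a $\frac{10}{21}$-net of at most four points.
\end{theorem}
\begin{proof}
By Lemma \ref{l_approx} we may assume that $\mu$ is regular. Let $z$ minimize $M$ on $\RR^2$, and put $s=M(z)$. It suffices to find $w_0,w_1,w_2\in\Circ$ that surround the origin and satisfy
\begin{align}\label{e_four}
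\mu\big(H(z,w_i)\cup H(z,w_j)\big)+s\leq\frac{10}7\qquad\text{for } i\neq j.
\end{align}
Indeed, Lemma \ref{l_helly} with $\eps=\frac{10}{21}$ then gives one point for each of the three cones $\cone(w_i,w_j)$. These cones cover the plane, so the three points together with $z$ form the required net.

(1). \textit{Suppose that $s\geq\frac47$.} By Lemma \ref{l_descent} and the separation theorem, $0\in\conv T(z)$. As $s>\frac12$, the set $T(z)$ contains no two opposite vectors. By Carath\'eodory's theorem it therefore contains three vectors that surround the origin. Let $w_0,w_1,w_2$ be their negatives. Then $F(z,w_i)=1-s$, and the left side of \eqref{e_four} is at most
$$2(1-s)+s=2-s\leq\frac{10}7.$$

(2). \textit{Suppose that $\frac12\leq s<\frac47$.} Take a half-plane $H(z,v)$ of measure $s$. Divide it by two rays from $z$ into consecutive closed sectors $B_1,B_0,B_2$ with
$$\mu(B_1)=\mu(B_2)=\frac{1-s}3,\qquad\mu(B_0)=\frac{5s-2}3>0.$$
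Let $B_i'$ be the sector opposite to $B_i$. The cyclic order of the six sectors is $B_1,B_0,B_2,B_1',B_0',B_2'$. Define $w_0,w_1,w_2$ by
\begin{gather*}
H(z,w_0)=B_1'\cup B_0'\cup B_2',\qquad H(z,w_1)=B_0\cup B_2\cup B_1',\\
H(z,w_2)=B_2'\cup B_1\cup B_0.
\end{gather*}
These half-planes have only the point $z$ in common, so $w_0,w_1,w_2$ surround the origin.

For $j=1,2$ the inequality $F(z,w_j)\leq s=\mu(B_1\cup B_0\cup B_2)$ says that $\mu(B_j')\leq\mu(B_j)$. Hence
$$\mu(B_0')=1-s-\mu(B_1')-\mu(B_2')\geq\frac{1-s}3.$$
The three unions in \eqref{e_four} are, up to null sets, the complements of $B_1$, $B_2$ and $B_0'$. So the left side of \eqref{e_four} is at most
$$1-\frac{1-s}3+s=\frac{2+4s}3\leq\frac{10}7.\qedhere$$
\end{proof}

\section{Estimates for spatial elections}\label{s_elections}
In this section we apply Theorems \ref{t_three} and \ref{t_four} to elections. The passage from nets to the Voronoi game is due to \cite{BDMS}. For a prescribed set of candidates, we replace each point of the net by its nearest candidate.

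A \emph{planar Euclidean election} consists of a multiset $V$ of $n\geq1$ voters in $\RR^2$ and a non-empty closed set $A\subseteq\RR^2$ of candidates. For example, $A$ may be finite or the whole plane. A voter $x$ \emph{prefers} $y$ to $c$ if $|x-y|<|x-c|$.

\begin{theorem}\label{t_election}
In every planar Euclidean election the following hold.
\begin{enumerate}
\item There is a set $B\subseteq A$ of at most three candidates such that, for each $y\in A$, at most $\frac n2$ voters prefer $y$ to every member of $B$.
\item There is a set $B\subseteq A$ of at most four candidates such that, for each $y\in A$, at most $\frac{10n}{21}$ voters prefer $y$ to every member of $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mu$ be the distribution of the voters, and let $N$ be the $\eps$-net given by Theorem \ref{t_three} or Theorem \ref{t_four}, respectively. For each $z\in N$ choose a point $c_z\in A$ nearest to $z$, and let $B=\{c_z:z\in N\}$. For $y\in A$ the set
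$$C_y=\{x\in\RR^2:\ |x-y|<|x-c|\text{ for all }c\in B\}$$
is open and convex. It contains no $z\in N$, because $|z-y|\geq|z-c_z|$. Hence $\mu(C_y)\leq\eps$.
\end{proof}

\begin{remark}\label{r_ties}
Some authors require every rival to attract strictly fewer than half of the voters. Part (1) gives this when $n$ is odd, and part (2) gives it for every $n$. We do not determine whether two candidates always suffice in part (1).
\end{remark}

\begin{remark}
The number three is optimal for a stronger property. Say that a non-empty coalition $S\subseteq V$ can \emph{overturn} a point $z$ if all of its members prefer some one point of the plane to $z$. This happens exactly when $z\notin\conv S$. In one direction this follows from the convexity of half-planes, and in the other we take the point of $\conv S$ nearest to $z$. Theorem \ref{t_three} thus gives three points such that no majority can overturn all of them, even if it may use a different proposal against each. By Theorem \ref{t_known}(1), two points do not always have this property. By Theorem \ref{t_lower}, the threshold $\frac12$ cannot be lowered.
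\end{remark}

\appendix
\section{}
We prove that the constant in Theorem \ref{t_three} is optimal. The example consists of three slightly curved arms whose points are spaced exponentially. The use of rapidly growing coordinates to make convexity combinatorial is borrowed from \cite{BMN}.

\begin{theorem}\label{t_lower}
For every integer $m\geq1$ there is a set $P$ of $3m$ points such that any three points of the plane are avoided by an open convex set containing at least $\frac{3m}2-9$ points of $P$. Consequently $\eps_3=\frac12$.
\end{theorem}

Let $u_0,u_1,u_2$ be unit vectors with sum zero, and read the index $i$ modulo $3$. Put
$$p_{i,k}=3^ku_i+3^{-k}u_{i+1}\quad(1\leq k\leq m),\qquad A_i(a,b]=\{p_{i,k}:\ a<k\leq b\}.$$
The sets $A_i=A_i(0,m]$ are the \emph{arms}, and $P=A_0\cup A_1\cup A_2$.

A \emph{label} is a quadruple $(i,\alpha,\beta,\gamma)$, where $i\in\ZZ/3\ZZ$ is called its index and $\alpha,\beta,\gamma$ are integers with
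$$0\leq\gamma\leq\alpha\leq m,\qquad0\leq\beta\leq m,\qquad\beta\gamma=0.$$
With each label we associate three subsets of $P$:
\begin{align*}
X&=A_i(\alpha,m],\\
Y&=A_i(0,\gamma]\cup A_{i+1}(\beta,m],\\
Z&=A_{i-1}\cup A_i(\gamma,\alpha]\cup A_{i+1}(0,\beta].
\end{align*}
Lemma \ref{l_label} shows that a point of the plane can be avoided by giving up any one of these three sets. Lemma \ref{l_choice} shows that three such choices can always be made so that half of $P$ survives.

\begin{lemma}\label{l_label}
Every $q\in\RR^2$ has a label with the following property. For each $E\in\{X,Y,Z\}$ there is an open half-plane that avoids $q$ and contains all but at most three points of $P\setminus E$.
\end{lemma}
\begin{proof}
Choose $i$ with $q\in\cone(u_i,u_{i+1})$, and write $(\xi,\eta)$ for the point $\xi u_i+\eta u_{i+1}$. Then $q=(x,y)$ with $x,y\geq0$, and
$$p_{i,k}=(3^k,3^{-k}),\qquad p_{i+1,k}=(-3^{-k},3^k-3^{-k}),\qquad p_{i-1,k}=(3^{-k}-3^k,-3^k).$$
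With $k$ ranging over $1,\dots,m$, set
$$\alpha=\#\{k:3^k<x\},\qquad\beta=\#\{k:3^k<y\},\qquad\gamma_0=\#\{k:3^{-k}\geq y\},$$
and $\gamma=\min(\gamma_0,\alpha)$. If $\beta>0$, then $\gamma_0=0$. So $(i,\alpha,\beta,\gamma)$ is a label.

\textit{The set $X$.} The half-plane $\{\xi<x\}$ contains $A_{i-1}$, $A_{i+1}$ and $A_i(0,\alpha]$.

\textit{The set $Y$.} If $\gamma_0\leq\alpha$, then $\{\eta<y\}$ contains $A_{i-1}$, $A_i(\gamma,m]$ and $A_{i+1}(0,\beta]$. If $\gamma_0>\alpha$, then $\beta=0$, $\gamma=\alpha<m$ and $x\leq3^{\alpha+1}$. In this case take the half-plane
$$\{\eta-y<3^{-\alpha-1}(\xi-x)\}.$$
It contains $p_{i,k}$ for $k\geq\alpha+2$, since at such a point the right side is at least $2$ and the left side is less than $1$. It contains every $p_{i-1,k}$, since there the right side is at least $-3^{k-1}-1$ and the left side is at most $-3^k$. So it contains $P\setminus Y$, except possibly for $p_{i,\alpha+1}$.

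\textit{The set $Z$.} Put $\tilde x=\max(x,1)$ and $\tilde y=\max(y,3^{-m})$, and take the half-plane
$$\{\xi/\tilde x+\eta/\tilde y>2\},$$
which avoids $q$. It contains the following points.
\begin{itemize}
\item The points $p_{i,k}$ with $\alpha+2\leq k\leq m$, because then $\tilde x\leq3^{k-1}$.
\item The points $p_{i,k}$ with $1\leq k\leq\gamma-1$, because then $\tilde y\leq3^{-k-1}$.
\item The points $p_{i+1,k}$ with $\beta+2\leq k\leq m$, because then $\tilde y\leq3^{k-1}$, so that $\eta/\tilde y\geq3-\frac13$, while $\xi/\tilde x\geq-\frac13$.
\end{itemize}
Thus it contains $P\setminus Z$, except possibly for $p_{i,\gamma}$, $p_{i,\alpha+1}$ and $p_{i+1,\beta+1}$.
\end{proof}

\begin{lemma}\label{l_choice}
Given three labels, one can choose one of the sets $X,Y,Z$ for each of them so that at least $\frac{3m}2$ points of $P$ lie outside the three chosen sets.
\end{lemma}
\begin{proof}
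We think of the chosen sets as being deleted. Put $\Pi_j=A_j\cup A_{j+1}$. This set has $2m$ points, so it suffices to delete at most $\frac m2$ points from some $\Pi_j$.

Call a label an \emph{arm label} if $\beta=0$, and a \emph{gap label} if $\beta>0$. A gap label has $\gamma=0$. We say that an arm label of index $i$ is \emph{attached} to $\Pi_{i-1}$ and $\Pi_i$, and that a gap label of index $i$ is attached to $\Pi_i$ only. We make two observations.
\begin{enumerate}[(a)]
\item If a label is not attached to $\Pi_j$, then one of its sets is disjoint from $\Pi_j$. Indeed, $X$ is always disjoint from $\Pi_{i+1}$, and for a gap label $Y$ is disjoint from $\Pi_{i-1}$.
\item For an arm label of index $i$, the set $X$ has $m-\alpha$ points, the set $Y$ has $\gamma$ points in $\Pi_{i-1}$, and the set $Z$ has $\alpha-\gamma$ points in $\Pi_i$. In particular, for each $j$, one of its sets has at most $\frac m2$ points in $\Pi_j$.
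\end{enumerate}
By (a) and (b) we may assume that every $\Pi_j$ has a gap label or at least two arm labels attached to it.

Let $g$ be the number of gap labels. At least $3-g$ of the sets $\Pi_j$ have no gap label attached, and the arm labels provide $2(3-g)$ attachments in total. So exactly $3-g$ of the sets $\Pi_j$ have no gap label, each of these has exactly two arm labels, and no arm label is attached to any other $\Pi_j$. This excludes $g=2$ and leaves three cases.

(1). \textit{$g=0$.} Each $\Pi_j$ has exactly two labels attached, which forces one label $(i,\alpha_i,0,\gamma_i)$ for each index $i$. Choosing $X$ for all three labels leaves $\alpha_0+\alpha_1+\alpha_2$ points. For each $j$, choosing $X$, $Z$, $Y$ for the indices $j-1$, $j$, $j+1$, respectively, leaves at least
$$2m-(\alpha_j-\gamma_j)-\gamma_{j+1}$$
points of $\Pi_j$. These four numbers add up to $6m$, so one of them is at least $\frac{3m}2$.

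(2). \textit{$g=1$.} The two arm labels have the same index $i$, and the gap label is attached to neither $\Pi_{i-1}$ nor $\Pi_i$. By (a) we may ignore the gap label when working in one of these two sets. Write the arm labels as $(i,\alpha,0,\gamma)$ and $(i,\alpha',0,\gamma')$ with $\alpha\leq\alpha'$. The choices $(X,X)$, $(Y,Y)$ and $(Y,X)$ delete at most
$$m-\alpha,\qquad\max(\gamma,\gamma'),\qquad\gamma+m-\alpha'$$
points of $\Pi_{i-1}$, respectively. The choice $(Z,Z)$ deletes at most
$$\alpha-\gamma+\alpha'-\gamma'$$
points of $\Pi_i$. If $\gamma'\leq\gamma$, the first two of these four numbers have sum at most $m$. If $\gamma'>\gamma$, all four have sum $2m$. Either way, one of them is at most $\frac m2$.

(3). \textit{$g=3$.} There is one label $(i,\alpha_i,\beta_i,0)$ for each index $i$. Choose $j$ so that $\min(\alpha_j,\beta_j)$ is the least of the six numbers $\alpha_i,\beta_i$. Take $X$ for the index $j-1$ and $Y$ for the index $j+1$. Both sets lie in the arm $A_{j-1}=A_{j+2}$, and they leave
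$$\min(\alpha_{j-1},\beta_{j+1})\geq\min(\alpha_j,\beta_j)$$
of its points. For the index $j$ we compare two choices. The set $Z$ leaves $2m-\alpha_j-\beta_j$ points of $\Pi_j$. The smaller of the sets $X$ and $Y$ leaves $m+\max(\alpha_j,\beta_j)$ points of $\Pi_j$, and hence at least $m+\alpha_j+\beta_j$ points of $P$. The two totals add up to at least $3m$, so one of them is at least $\frac{3m}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_lower}]
Given three points of the plane, take their labels from Lemma \ref{l_label} and choose one set for each label by Lemma \ref{l_choice}. The intersection of the three corresponding open half-planes avoids the three points and contains at least $\frac{3m}2-9$ points of $P$. If $\eps<\frac12$ and $m$ is large, this number exceeds $\eps|P|$. Hence $\eps_3\geq\frac12$, and Theorem \ref{t_three} gives equality.
\end{proof}

\end{document}
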